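\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,cite}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Str}{Str}
\newcommand{\cB}{{\cal B}}
\newcommand{\cW}{{\cal W}}
\numberwithin{equation}{section}

\title{Weak gravity without self-repulsion for D branes on flat manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We test the weak gravity conjecture for D branes in string theory compactified to four or more dimensions on an arbitrary flat spin manifold. This class of vacua contains the geometric Scherk-Schwarz models. In type II strings, we show that the one-loop correction to the tension of a classically half-BPS wrapped brane is never positive. The result is exact in $\alpha'$ and allows for magnetic fields and arbitrary Wilson lines. A single brane is strictly superextremal if and only if the twists along its worldvolume leave no spinor invariant. The restriction on the dimension is sharp. Once the exchange of moduli is included, the leading long-range self-force of every such superextremal brane turns out to be attractive. In type I strings, we compute the complete one-loop mass of the D1 brane on a Scherk-Schwarz circle of radius $R$, and find a state more than $1/R$ below the BPS bound for all Wilson lines and all $R>\sqrt{2\alpha'}$. This establishes and extends the superextremality proposed by Bonnefoy, Dudas and L\"ust, and corrects the repulsive force they inferred from it.
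\end{abstract}

\section{Introduction}

The weak gravity conjecture (WGC) \cite{AMNV} requires a theory of quantum gravity to contain charged objects which are at most as heavy, per unit charge, as large extremal black holes (see \cite{review} for a review). According to a refinement by Ooguri and Vafa \cite{OV}, only BPS objects saturate the bound. This gives a definite prediction for an object which is classically extremal in a vacuum without supersymmetry (SUSY): if it is to fulfil the conjecture, quantum effects must make it lighter.

We derive this sign for a large class of D branes and of vacua, and we determine the long-range forces which come with it.

\subsection{The WGC and long-range forces}

Consider a brane with a $d$-dimensional worldvolume in $D$ spacetime dimensions. We take $1\le d\le D-3$, so that asymptotically flat black branes exist. Let the massless scalars have the Einstein frame action $\int\sqrt{-g}\,\big(\frac{1}{2\kappa^2}{\cal R}-\frac12{\cal G}_{ab}\partial\phi^a\partial\phi^b\big)$. The brane, of charge $Q$ and tension $T(\phi)$, is \emph{strictly superextremal} if $T$ lies below the two-derivative extremality bound for its charge.

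The potential per unit volume between two distant copies of the brane is the transverse Green function multiplied by \cite{HRR}
\be
F=e^2Q^2-\frac{d(D-d-2)}{D-2}\,\kappa^2T^2-{\cal G}^{ab}\,\partial_aT\,\partial_bT\ ,
\label{force}
\ee
so that $F<0$ means attraction. The repulsive force conjecture \cite{Palti,HRR} asks for objects with $F\geq0$. Because of the last term in \eqref{force}, it is independent of the WGC. States which are superextremal and yet self-attractive are known among fundamental strings \cite{HL,Lotito} and among black holes with higher-derivative corrections \cite{Cremonini}.

\subsection{D branes and SUSY breaking}

The closest earlier work is that of Bonnefoy, Dudas and L\"ust \cite{BDL1,BDL2}. They considered a type I D1 brane wrapped on a Scherk-Schwarz circle \cite{SS} of radius $R\gg\sqrt{\alpha'}$, and observed that its annulus self-energy is negative while its charge is unchanged at that order. They concluded that the WGC holds and that two such branes repel at large distance. They left open how the interactions with the D9 branes and the O9-plane should be counted. We take from them the idea of testing the WGC with the annulus amplitude. Ref.~\cite{BDL2} also discusses magnetized branes on a torus, for open strings whose two ends feel different fields.

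Other tests with branes concern particular ten-dimensional non-supersymmetric strings \cite{Basile} or particular AdS vacua \cite{CMP,MV}. The general worldsheet proof of \cite{HL,Lotito} applies to charges carried by perturbative closed strings, and does not reach Ramond-Ramond (R-R) charges. The backgrounds we use, compact flat manifolds, were recently studied in \cite{DZ,BM}, where their bulk Casimir energy was computed. Like \cite{BM}, we use the method of images. To our knowledge, neither the sign of brane tension shifts on these spaces nor the resulting forces have been determined.

\subsection{Outline}

Section \ref{secII} deals with type II strings. We describe the branes in section \ref{setup} and write their annulus amplitude in section \ref{amplitude}. In section \ref{sign} we show that every string level lowers the tension or leaves it unchanged, and we determine when the total shift vanishes. The same positivity fixes the sign of the long-range force in section \ref{forces}. Section \ref{examples} contains a check by S-duality and a counterexample for $D=3$.

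Section \ref{secI} deals with type I strings. We return to the model of \cite{BDL1,BDL2} in sections \ref{D1mass} and \ref{D1force}, and treat general flat manifolds in section \ref{typeIflat}. We conclude in section \ref{conclusion}.

All our statements concern the first correction in the string coupling $g_s$, at fixed geometry and fixed charge. The bulk vacuum energy is of order $g_s^0$. It curves spacetime and gives masses to the closed string moduli only at distances of order $1/g_s$ in string units. By long range we mean distances below this scale and above all the compactification and string scales.

\section{Type II strings on flat manifolds}\label{secII}

\subsection{Classically extremal branes}\label{setup}

We compactify type IIA or IIB string theory on $X=\mathbb R^n/\Gamma$, with $n=10-D\le6$. The group $\Gamma$ is discrete and acts freely and cocompactly by orientation-preserving isometries of a constant metric $g$. A spin structure is a homomorphism $\Gamma\to{\rm Spin}(n)$ which lifts the rotation parts, and SUSY is completely broken if no spinor is invariant. We allow a constant invariant $B$ field and set the R-R potentials to zero. We assume that the shortest closed geodesic of $X$ has length
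\be
\ell>2\pi\sqrt{2\alpha'}\ .
\label{ell}
\ee
All winding closed strings are then massive. For the Scherk-Schwarz circle, \eqref{ell} is the usual condition $R>\sqrt{2\alpha'}$.

Our branes extend along $d\le D-3$ noncompact dimensions and wrap a compact flat cycle of $X$, and their lift to $\mathbb R^n$ is half-BPS. Explicitly, they are defined by the following data:
\begin{itemize}
\item An oriented subspace $W\subset\mathbb R^n$, preserved together with its orientation by the rotation parts of $\Gamma$. The group then acts separately on $W$ and on $V=W^\perp$.
\item A locally finite $\Gamma$-invariant set $Y\subset V$. The lifted branes are the planes $W\times\{y\}$, $y\in Y$, and carry finite-dimensional Chan-Paton spaces $C_y$.
\item A constant invariant two-form $\cB=B|_W+2\pi\alpha'dA$, common to all the planes and proportional to the identity on $C_y$. The Wilson lines are arbitrary.
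\end{itemize}
We speak of a \emph{single brane} when $Y$ is one orbit and $\dim C_y=1$. The stabilizer $\Gamma_y$ of $y$ is then the fundamental group of the wrapped worldvolume $W/\Gamma_y$.

In terms of the $D$-dimensional dilaton $\phi$, the classical string frame tension is
\be
T_0\ \propto\ e^{-\phi}\,(\det g)^{-1/4}\sqrt{\det(g|_W+\cB)}\ .
\label{T0}
\ee
Every black brane of the tree-level two-derivative theory lifts to a solution of maximal supergravity on a torus covering $X$. There its tension is at least the largest eigenvalue of the central charge \cite{BPS}, a bound which the lift of our brane saturates. Hence no such black brane has a smaller tension per unit charge than \eqref{T0}, whether or not $X$ preserves SUSY.

The bulk action is first corrected by the torus, at relative order $g_s^2$, and the R-R charge is quantized. The tension, on the other hand, receives an annulus correction $\delta T$ of relative order $g_s$ \cite{Virtual,BDL1}.\footnote{The annulus induces no Kaluza-Klein or fundamental string charge. Rotate by $\pi$ in the plane of Euclidean time and a transverse noncompact direction, and then apply $(-1)^{F_L}$. This leaves the configuration invariant and reverses the couplings to $g_{0i}$ and $B_{0M}$.} Therefore the brane is strictly superextremal at weak coupling if $\delta T<0$. The quantity $\delta T$ is also the effective potential for the positions and Wilson lines of the brane. We will bound it for all their values, so that we need not find its minimum.

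\subsection{The one-loop amplitude}\label{amplitude}

An open string stretched between the planes $y$ and $y'$ feels the same field at both ends. Its oscillators are integer-moded and its mass operator is \cite{ACNY,SW}
\be
m^2=-\nabla_G^2+\frac{|y-y'|^2}{(2\pi\alpha')^2}+\frac{N}{\alpha'}\ ,\qquad G=g|_W-\cB\,(g|_W)^{-1}\cB\ \geq\ g|_W\ ,
\label{mass}
\ee
where $N=0,1,\dots$ is the level and $\nabla_G^2$ is the Laplacian of the open string metric $G$ on $W$. The tension shift is
\be
\delta T=-\frac12\int_0^\infty\frac{ds}{s}\,\frac{\Str e^{-sm^2}}{(4\pi s)^{d/2}}\ ,
\label{schwinger}
\ee
where the supertrace runs over $\Gamma$-invariant states. We need the action of $h\in\Gamma$ on the oscillators and on the Chan-Paton labels.

In light-cone gauge the ground states are ${\bf 8}_v\oplus{\bf 8}_c$, and there are bosonic oscillators in the ${\bf 8}_v$ and fermionic ones in the ${\bf 8}_s$. The two spinor representations coincide on ${\rm Spin}(n)\subset{\rm Spin}(8)$. Let $h_v$ and $h_s$ be the $8\times8$ matrices representing $h$ on vectors and spinors, and define
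\be
\Delta(h)=\tr h_v-\tr h_s\ .
\ee
The supertrace of $h\,q^N$ over the Fock space is
\be
Z_h(q)=\Delta(h)\prod_{k\ge1}\frac{\det(1-q^kh_s)}{\det(1-q^kh_v)}\equiv\sum_{N\ge0}c_N(h)\,q^N\ .
\label{Z}
\ee

Since all the planes carry the same field strength, the open strings take values in flat bundles. A component of $B$ with one leg along $W$ only adds a flat connection proportional to $\iota_{y-y'}B$, which is a difference of Wilson lines at the two ends. In parallel frames, $h$ therefore acts on Chan-Paton matrices by conjugation with constant unitary maps $U(h):C_y\to C_{hy}$. In general these form only a projective representation \cite{Douglas}, whose phases drop out of the conjugation. We assume nothing else about them. We set
\be
\chi_y(h)=\tr_{C_y}U(h)\quad\text{if }hy=y\ ,\qquad\chi_y(h)=0\quad\text{otherwise}\ .
\ee

Let $H_s(x,x')=(4\pi s)^{-\dim W/2}e^{-|x-x'|_G^2/4s}$ be the heat kernel on $W$, let $dx$ be the volume element of $G$, and put $a=s/(2\pi\alpha')^2$. The group $\Gamma$ acts freely on the space $W\times Y\times Y$ of zero modes. The method of images then gives $\Str e^{-sm^2}=\sum_N\rho_N(s)e^{-sN/\alpha'}$, with
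\be
\rho_N(s)=\int_{(W\times Y\times Y)/\Gamma}dx\ \sum_{h\in\Gamma}c_N(h)\,H_s(x,hx)\,\chi_y(h)\overline{\chi_{y'}(h)}\ e^{-a|y-y'|^2}\ ,
\label{rho}
\ee
where the integral includes the sum over $y$ and $y'$. Thus
\be
\delta T=-\frac12\sum_{N\ge0}\int_0^\infty\frac{ds}{s}\,\frac{\rho_N(s)\,e^{-sN/\alpha'}}{(4\pi s)^{d/2}}\ .
\label{dT}
\ee

This expression converges absolutely. First, $|c_N(h)|$ is at most the number $n_N$ of states at level $N$, and
\be
\sum_Nn_Ne^{-tN}=16\prod_{k\geq1}\left(\frac{1+e^{-kt}}{1-e^{-kt}}\right)^8=16\exp\sum_{j\ {\rm odd}}\frac{16}{j(e^{jt}-1)}\ \le\ 16\,e^{2\pi^2/t}\ ,
\label{hagedorn}
\ee
where here and below $j$ runs over positive integers. Next, $h=1$ does not contribute, because $\Delta(1)=0$. Any other $h$ with $hy=y$ obeys $|x-hx|_G\ge\ell$. For $s\le\alpha'$, the integrand summed over $N$ is therefore bounded by a power of $s$ times $e^{-(\ell^2-8\pi^2\alpha')/4s}$, which is integrable by \eqref{ell}. For $s\geq\alpha'$, the sums over $N$ and $y'$ are bounded, and so is $\sum_{h\in\Gamma_y}H_s(x,hx)$, which is the heat kernel of a compact manifold. The integral converges there because $d\ge1$. Since \eqref{ell} is a strict inequality, the same estimates hold with an extra factor $sN$.

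\subsection{The sign of the amplitude and the WGC}\label{sign}

Two things could spoil the positivity of \eqref{rho}: the supertraces $c_N(h)$ and the Chan-Paton phases. We treat them in turn.

An isometry $h\ne1$ in $\Gamma$ has no fixed point, so its rotation part has an eigenvalue $1$. An element of $SO(n)$ with this property rotates at most two orthogonal planes when $n\le6$. Its spin lift is specified by two angles $2\pi\varphi_1$ and $2\pi\varphi_2$, each defined modulo $4\pi$, and
\be
\tr h_v=4+2\cos2\pi\varphi_1+2\cos2\pi\varphi_2\ ,\qquad \tr h_s=8\cos\pi\varphi_1\cos\pi\varphi_2\ .
\ee
The difference is a square,
\be
\Delta(h)=4\,(\cos\pi\varphi_1-\cos\pi\varphi_2)^2\ \ge\ 0\ .
\label{square}
\ee
To reach the massive levels, we expand the logarithms of the determinants in \eqref{Z} and obtain
\be
Z_h(q)=\Delta(h)\,\exp\sum_{j\ge1}\frac{\Delta(h^j)}{j}\,\frac{q^j}{1-q^j}\ .
\ee
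Inequality \eqref{square} also applies to each $h^j$. The exponent is thus a power series with non-negative coefficients, and
\be
c_N(h)\ge0\quad\text{for all }N\ ,\qquad c_0(h)=\Delta(h)\ ,\qquad c_1(h)=\Delta(h)^2\ .
\label{cN}
\ee
Moreover, all the $c_N(h)$ vanish if $\Delta(h)=0$.

The terms with $y\ne y'$ in \eqref{rho} can have either sign, but they combine with the diagonal ones into squares. To see this, insert
\be
e^{-a|y-y'|^2}=\Big(\frac{4a}{\pi}\Big)^{\dim V/2}\int_Vdz\ e^{-2a|z-y|^2}\,e^{-2a|z-y'|^2}\ .
\ee
After the sum over $h$, the integrand is a $\Gamma$-invariant function on $W\times V\times Y\times Y$. Since $\Gamma$ already acts freely on $W\times V=\mathbb R^n$, we may integrate over ${\cal D}\times Y\times Y$, where ${\cal D}$ is a fundamental domain for $X$. The sums over $y$ and $y'$ are now independent, and
\be
\rho_N(s)=\Big(\frac{4a}{\pi}\Big)^{\dim V/2}\sum_{h\in\Gamma}c_N(h)\int_{\cal D}dx\,dz\ H_s(x,hx)\,\bigg|\sum_{y\in Y}\chi_y(h)\,e^{-2a|z-y|^2}\bigg|^2\ \geq\ 0\ .
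\label{positive}
\ee

The sum inside the modulus is analytic in $z$. It is the convolution of a Gaussian with the tempered distribution $\sum_y\chi_y(h)\delta_y$. The Fourier transform of a Gaussian has no zeros, so this sum vanishes on an open set only if all the $\chi_y(h)$ vanish. Together with \eqref{dT}, this gives our first result:

\medskip\noindent
\emph{Every brane of section \ref{setup} has $\delta T\le0$. The inequality is strict, and the brane is strictly superextremal, if and only if $\Delta(h)\chi_y(h)\ne0$ for some $h\in\Gamma$ and $y\in Y$.}
\medskip

For a single brane this criterion is purely geometric. Here $|\chi_y(h)|=1$ on $\Gamma_y$, so $\delta T=0$ exactly when $\Delta$ vanishes on $\Gamma_y$. The image $P$ of $\Gamma_y$ in ${\rm Spin}(n)$ is finite, by Bieberbach's theorem. Averaging characters over $P$ counts invariant vectors:
\be
\frac1{|P|}\sum_{h\in P}\Delta(h)=\dim({\bf 8}_v)^P-\dim({\bf 8}_s)^P\ .
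\ee
Since $\dim({\bf 8}_v)^P\ge8-n>0$, the vanishing of $\Delta$ on $P$ forces an invariant spinor to exist. Conversely, the eigenvalues of $h_s$ are $e^{i\pi(\pm\varphi_1\pm\varphi_2)}$, and if one of them equals $1$ then \eqref{square} vanishes. Therefore \emph{a single brane has $\delta T<0$ if and only if the fundamental group of its worldvolume leaves no spinor invariant.} This holds for all its Wilson lines and magnetic fields.

For instance, a D$n$ brane can always wrap the whole of $X$. Every $X$ which obeys \eqref{ell} and breaks SUSY completely thus has a strictly superextremal particle, in type IIA for even $n$ and in type IIB for odd $n$. This includes spaces such as the Hantzsche-Wendt manifold, which are not Scherk-Schwarz reductions \cite{DZ}.

\subsection{Long-range forces}\label{forces}

We now insert $T=T_0+\delta T$ into \eqref{force}. The classical brane has $F=0$. Since $\kappa^2\sim g_s^2$ and $T_0\sim g_s^{-1}$, the first correction is of order $g_s$ and consists of the terms linear in $\delta T$. Only scalars which couple to the classical brane contribute to it. These are $\phi$ and the holonomy-invariant components of $E=g+B$, because $T_0$ is even in the R-R scalars.

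Choose coordinates with $g=1$ in the vacuum, and measure $\phi$ from its vacuum value. At that point the scalar kinetic terms are
\be
-\frac1{2\kappa^2}\left[\frac{4}{D-2}(\partial\phi)^2+\frac14\,\partial E_{ij}\,\partial E_{ij}\right].
\ee
The inverse metric ${\cal G}^{ab}$ is thus $\kappa^2(D-2)/4$ for $\phi$ and $4\kappa^2$ for $E_{ij}$. Passing to the Einstein frame multiplies a tension by $e^{2d\phi/(D-2)}$. In the string frame $T_0\propto e^{-\phi}$, whereas $\delta T$ does not depend on $\phi$. The graviton and the dilaton together therefore contribute $-2\kappa^2T_0\,\delta T$ times
\be
\frac{d(D-d-2)}{D-2}+\frac{D-2}{4}\left(\frac{2d}{D-2}-1\right)\frac{2d}{D-2}=\frac d2\ .
\label{half}
\ee

For the remaining moduli, \eqref{T0} gives $\delta\ln T_0=-\frac14\tr\delta E+\frac12\tr_W[(1+\cB)^{-1}\delta E]$. In other words,
\be
\frac{\partial\ln T_0}{\partial E_{ij}}=\frac14S_{ij}\ ,\qquad S=\frac{1+\cB}{1-\cB}\ \text{ on }W\ ,\qquad S=-1\ \text{ on }V\ .
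\ee
The matrix $S$ is holonomy-invariant, so $\delta E=\lambda S$ is an allowed deformation of $X$. The moduli $E_{ij}$ contribute $-2\kappa^2T_0\,\partial_\lambda\delta T$ to $F$.

This deformation acts very simply on the open strings. The matrix $G^{-1}=(1-\cB^2)^{-1}$ is the symmetric part of $(g|_W+\cB)^{-1}$, and
\be
\delta(g|_W+\cB)^{-1}=-\lambda\,(1+\cB)^{-1}S\,(1+\cB)^{-1}=-\lambda\,G^{-1}\ .
\ee
To first order, $G\to e^\lambda G$ and $g|_V\to e^{-\lambda}g|_V$. The mixed components of $E$ and the matrices $U(h)$ do not change. Adding \eqref{half}, we find
\be
F=-2\kappa^2T_0\,\frac{\partial}{\partial\lambda}\Big[e^{d\lambda/2}\,\delta T\big(e^\lambda G,\,e^{-\lambda}g|_V\big)\Big]_{\lambda=0}\ .
\label{flow}
\ee

The first two terms of the mass operator \eqref{mass} are both multiplied by $e^{-\lambda}$, so that $\rho_N(s)\to\rho_N(e^{-\lambda}s)$. Rescaling $s\to e^\lambda s$ in \eqref{dT} undoes this change and cancels the factor $e^{d\lambda/2}$. The only remaining effect is $N\to e^\lambda N$ in the exponential. Hence
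\be
F=-\frac{\kappa^2T_0}{\alpha'}\sum_{N\ge1}N\int_0^\infty ds\ \frac{\rho_N(s)\,e^{-sN/\alpha'}}{(4\pi s)^{d/2}}\ .
\label{Ffinal}
\ee
By \eqref{cN} and \eqref{positive}, $\rho_1$ is strictly positive exactly when $\delta T<0$. This gives our second result:

\medskip\noindent
\emph{At order $g_s$, every brane of section \ref{setup} has $F\le0$, and $F<0$ if and only if $\delta T<0$. The branes which are strictly superextremal are precisely those which attract a copy of themselves.}
\medskip

The level $N=0$, which dominates $\delta T$ at large volume, drops out of the force. For a wrapped particle ($d=1$), exciting the brane does not reverse the sign. By \eqref{flow}, an open string of level $N$ and energy $\omega>0$ changes $F$ by $-\kappa^2T_0N/(\alpha'\omega)\le0$.

The short-range force has the same sign. For two identical copies at a noncompact distance $r$, the potential of order $g_s^0$ comes from the strings of both orientations stretched between them,
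\be
{\cal V}(r)=-\sum_{N\geq0}\int_0^\infty\frac{ds}{s}\,\frac{\rho_N(s)\,e^{-sN/\alpha'}}{(4\pi s)^{d/2}}\ e^{-sr^2/(2\pi\alpha')^2}\ .
\ee
It increases monotonically from $2\,\delta T$ to zero. Finally, for $\nu$ coincident copies $\chi_y$ is multiplied by $\nu$, so the tension is $\nu T_0+\nu^2\delta T$. When $\delta T<0$, the tension per unit charge decreases with $\nu$.

\subsection{Examples and the role of the dimension}\label{examples}

Take a single brane wrapped on a geodesic of length $L$, with $\Gamma_y$ generated by $\gamma$. Let $L$ become large with the transverse geometry fixed. Strings with $N\ge1$ or $y\neq y'$ then have masses much larger than $1/L$ and give exponentially small terms. The remaining part of \eqref{dT} is
\be
\delta T\simeq-\frac{2}{{\rm Vol}(S^d)\,L^d}\sum_{j\ge1}\frac{\Delta(\gamma^j)}{j^{d+1}}\ .
\label{largeL}
\ee

For a D1 brane ($d=1$), choose the angles of $\gamma$ with $0\le\varphi_i\le1$. Expanding \eqref{square} and using $\sum_j\cos(2\pi jx)/j^2=\pi^2(x^2-x+\frac16)$ for $0\le x\le1$, we get the mass shift
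\be
\delta M\simeq-\frac{2\pi}{L}\,|\varphi_1-\varphi_2|\ .
\label{melvin}
\ee
S-duality provides a check. A fundamental string of tension $\tau$ wound on the same geodesic has a ground state with $M^2=(\tau L)^2-4\pi\tau|\varphi_1-\varphi_2|$ \cite{Melvin}, whose expansion reproduces \eqref{melvin}. Its self-force is $-\kappa^2(M^2-\tau^2L^2)^2/M^2$ \cite{HL,Lotito}. This has no term linear in $\delta M$, in agreement with the absence of $N=0$ from \eqref{Ffinal}.

The condition $n\le6$ cannot be relaxed. Let $X$ be the quotient of $T^6\times\mathbb R$ by $\gamma:(z,x)\mapsto(-z,x+L)$, with periodic fermions on $T^6$. Now $\gamma$ rotates three planes by $\pi$, so $\tr\gamma_v=-4$ and $\tr\gamma_s=0$, and $\gamma^2$ acts as $-1$ on spinors. It follows that $\Delta(\gamma^j)=-4,16,-4,0$ for $j=1,2,3,4$ modulo $4$. For a D2 brane with $d=2$ wrapped on the geodesic $z=0$, \eqref{largeL} gives
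\be
\delta T\simeq-\frac1{2\pi L^2}\,\frac{7\zeta(3)}8\Big(-4+\frac{16}{8}\Big)=\frac{7\zeta(3)}{8\pi L^2}>0\ .
\ee
The inequality thus fails first for $D=3$. This does not conflict with the WGC, since there are no asymptotically flat black holes in that dimension.

\subsection{Intermediate summary}

In at most six dimensions, an isometry without fixed points rotates at most two planes. This makes the twisted supertrace of the open string non-negative at every level, while the Wilson lines and images assemble into squares. The same non-negative functions $\rho_N$ control the tension \eqref{dT} and the force \eqref{Ffinal}. A brane which feels the breaking of SUSY at one loop is consequently both superextremal and self-attractive.

\section{Type I strings}\label{secI}

In type I string theory, the M\"obius strip and the strings ending on the D9 branes contribute at the same order as the annulus of section \ref{secII}. They contain chiral fields, which can carry a Casimir momentum as well as a Casimir energy. Both must be kept when comparing with the extremality bound. The bound itself is still the supergravity one at this order, since the disk and the projective plane cannot wind around $X$ and so do not feel the breaking of SUSY.

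\subsection{D1 branes on the Scherk-Schwarz circle}\label{D1mass}

Consider the model of \cite{BDL1,BDL2}, a circle of radius $R>\sqrt{2\alpha'}$ with antiperiodic fermions. We allow an arbitrary holonomy $\cW\in SO(32)$ on the D9 branes. A D1 brane of tension $T_1$ wraps the circle, with an $O(1)$ holonomy $\epsilon=\pm1$. Its massless fields are eight scalars, eight right-moving fermions, and $32$ left-moving fermions coming from D1-D9 strings \cite{PW}. Only the last ones feel $\epsilon$ and $\cW$.

Let $E_L$ and $E_R$ be the energies of the left- and right-moving massless fields, and let $E_m$ be the Casimir energy of the massive ones. The massive fields are not chiral and carry no Casimir momentum. The physical momentum along the circle is therefore $p=E_L-E_R$. The central charge of half-maximal supergravity is $2\pi RT_1+p$, where the relative sign is the one for which left-moving excitations of a D1 brane are BPS on a supersymmetric circle. Thus
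\be
M=2\pi RT_1+E_L+E_R+E_m\ ,\qquad M_{\rm BPS}=2\pi RT_1+E_L-E_R\ .
\ee
Black holes obey $M\ge M_{\rm BPS}$ whatever their $SO(32)$ charges, so a state with $M<M_{\rm BPS}$ is strictly superextremal. The energy $E_L$ depends on the Wilson lines and can have either sign, but it cancels in the difference.\footnote{For the same reason the $O(1)$ projection is harmless. If it removes the Fock vacuum, we add one left-moving fermion, which shifts $M$ and $M_{\rm BPS}$ equally.} Eight periodic bosons and eight antiperiodic fermions give
\be
E_R=-\frac1R\Big(\frac8{24}+\frac8{48}\Big)=-\frac1{2R}\ .
\ee

To find $E_m$ we need the massive spectrum, which we read from the amplitudes given in \cite{DMS,BDL1} in terms of $SO(8)$ characters. In the D1-D1 sector, the trace of $\Omega\,q^N$ is $\hat V_8(2\hat\eta/\hat\theta_2)^4=8$ on bosons, and is proportional to $\hat S_8-\hat C_8=0$ on fermions. Exactly half of the massive type IIB states therefore survive. In the D1-D9 sector, for each of the $32$ labels, the bosons are counted by $\theta_2^4/2\theta_4^4$ and the fermions by $\theta_3^4/2\theta_4^4=\frac12+\theta_2^4/2\theta_4^4$. The constant $\frac12$ is the massless chiral fermion. The total numbers of states of mass $m_N=\sqrt{N/\alpha'}>0$ are then given by
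\be
\sum_{N>0}n^{11}_Nq^N=8\prod_{k\ge1}\Big(\frac{1+q^k}{1-q^k}\Big)^8-8\ ,\qquad
\sum_{N>0}n^{19}_Nq^N=16\,q^{1/2}\prod_{k\ge1}\Big(\frac{1+q^k}{1-q^{k-1/2}}\Big)^8\ ,
\ee
with equally many bosons and fermions at each level.

A multiplet of real two-dimensional bosons of mass $m$ and holonomy $u$ has Casimir energy $-\frac m\pi\sum_j\tr(u^j)K_1(2\pi jRm)/j$. Its antiperiodic fermionic partners give the same sum with an extra factor $-(-1)^j$. The even terms cancel, and $M-M_{\rm BPS}=2E_R+E_m$ becomes
\be
M-M_{\rm BPS}=-\frac1R-\frac1\pi\sum_{j\ {\rm odd}}\ \sum_{N>0}\Big(n^{11}_N+\epsilon\,\tr(\cW^j)\,n^{19}_N\Big)\frac{m_N}{j}\,K_1(2\pi jRm_N)\ .
\label{typeImass}
\ee
Up to powers of $N$, both multiplicities grow as $e^{2\pi\sqrt{2N}}$, so the series converges for $R>\sqrt{2\alpha'}$.

The D1-D1 terms in \eqref{typeImass} are negative and the D1-D9 terms are odd in $\epsilon$. It follows that \emph{for every $\cW$ and every $R>\sqrt{2\alpha'}$, at least one of the two wrapped D1 branes has $M<M_{\rm BPS}-1/R$.} For $R\gg\sqrt{\alpha'}$ the series is exponentially small, and both branes are strictly superextremal.

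The term $-1/R$ equals the mass shift proposed in \cite{BDL1,BDL2}. We see that it is really the shift relative to the BPS bound. For $\cW=1$ and $\epsilon=1$ one has $E_L=-1/R$, so that $M\simeq2\pi RT_1-\frac{3}{2R}$ and $p=-\frac1{2R}$. These values agree with those of the heterotic winding mode \cite{AW}, for which $M^2=\big(2\pi R\tau-\frac1{2R}\big)^2-4\pi\tau$.

\subsection{D1 brane interactions}\label{D1force}

Take $\cW=1$, as in \cite{BDL2}. The derivation of \eqref{flow} only used the classical action and the fact that $\delta T$ is independent of the dilaton. It therefore also gives the force from closed string exchange in type I, with $G\propto R^2$. The exchange of the Kaluza-Klein photon is of order $\kappa^2p^2\sim g_s^2$ and does not enter.

The massless energies $E_L$ and $E_R$ are proportional to $1/R$, so they drop out of \eqref{flow}. For the massive terms we use $\frac{d}{dx}[xK_1(x)]=-xK_0(x)$ and obtain
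\be
F=-4\pi\kappa^2T_1R^2\sum_{j\ {\rm odd}}\ \sum_{N>0}\big(n^{11}_N+32\,\epsilon\,n^{19}_N\big)\,m_N^2\,K_0(2\pi jRm_N)\ .
\label{typeIforce}
\ee
The Fock vacuum for $\epsilon=1$ is the state considered in \cite{BDL2}. It is an $SO(32)$ singlet, so massless D9-D9 strings add no force of this range. All the terms in \eqref{typeIforce} then have the same sign, and \emph{this D1 brane is self-attractive at order $g_s$ for every $R>\sqrt{2\alpha'}$.} For $\epsilon=-1$ and large $R$, the level $N=\frac12$ dominates and \eqref{typeIforce} is positive, though exponentially small.

The repulsion found in \cite{BDL1,BDL2} came from multiplying the couplings to the graviton and to the scalars by a common factor $1+\delta T/T_0$. This gives $F=-4\kappa^2T_0\,\delta T>0$, and would be correct if $\delta T$ depended on the moduli in the same way as $T_0$. However, the classical mass is proportional to $R/g_s$ and its leading correction to $1/R$. The resulting change in the scalar charges cancels the repulsion exactly, and \eqref{typeIforce} is what remains. In particular, the potential barrier used in \cite{BDL1,BDL2} to limit the number of D1 bound states is absent at this order.

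\subsection{General flat manifolds}\label{typeIflat}

Finally, put type I string theory on any $X$ of section \ref{setup}, with any flat $SO(32)$ bundle. Consider $\nu$ coincident copies of a D1 or D5 brane of the kind described there, with $\cB=0$. Suppose that its type IIB parent has $\delta T_{\rm IIB}<0$, which is decided by the criterion of section \ref{sign}.

The annulus with both ends on the stack is half of the type IIB one. It contributes $\frac12\nu^2\delta T_{\rm IIB}$ and induces no momentum. The M\"obius strip and the annulus ending on the D9 branes have only one boundary on the stack, so their contributions to the energy and to the momentum are linear in $\nu$.

These linear terms are finite. Their $h=1$ parts cancel as in ten dimensions. In a M\"obius term with $h\ne1$, the element $h$ exchanges $y$ and $y'$ and so fixes their midpoint. In a term with a D9 boundary, it fixes $y$. In both cases $|x-hx|\ge\ell$. The number of oscillator states grows at the rate \eqref{hagedorn}, so the estimates of section \ref{amplitude} apply. Therefore
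\be
T-T_{\rm BPS}=-\tfrac12\,\nu^2\,|\delta T_{\rm IIB}|+c\,\nu\ ,
\ee
with $c$ finite and independent of $\nu$ and $g_s$. We conclude that \emph{every stack with $\nu>2c/|\delta T_{\rm IIB}|$ is strictly superextremal at sufficiently weak coupling.}

\subsection{Intermediate summary}

On the Scherk-Schwarz circle, the massless D1-D9 strings shift the mass and the BPS bound by the same amount. The massive ones can be prevented from raising the mass by a choice of the $O(1)$ holonomy. A single D1 brane is then superextremal, although the state studied in \cite{BDL1,BDL2} is self-attractive. On a general flat manifold, the type II result makes large enough stacks superextremal.

\section{Conclusion}\label{conclusion}

We found that the lowering of the tension first noticed in \cite{BDL1} is a general property of half-BPS D branes in flat compactifications of type II strings to $D\ge4$. It holds level by level in the string spectrum, and it extends to type I for the branes and stacks described in section \ref{secI}. It does not imply repulsion. In type II strings it always comes with an attractive self-force, so these branes distinguish the WGC from the repulsive force conjecture at the first order in $g_s$.

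Several questions lie beyond our computation. Branes with $\delta T=0$, such as D0 branes, remain marginal, and their fate depends on higher orders at which the bulk potential also matters. We have not treated branes which meet their images at angles, so we do not claim the WGC in every direction of charge space. Nor have we excluded self-repulsive states elsewhere in the spectrum. Finally, the force of order $g_s$ is exponentially small when the wrapped cycles are large, and is then the leading one only at correspondingly small coupling. It would be interesting to know whether the next order also has a universal sign.

\end{document}
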